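# Master Integrals of Cosmological Wavefunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an expanding universe the wavefunction of a Feynman graph is a transcendental function, which is usually computed from a system of linear differential equations. The least possible size of such a system is the holonomic rank of the wavefunction. We determine this rank for every graph, for arbitrary masses on its edges, and for all non-resonant couplings. It is a weighted count of the decorations of the graph that can be reached by a simple contraction rule. For massive fields the rule contains a parity condition. Trees with $m$ edges need exactly $5^m$ master integrals, and the $n$-cycle needs exactly $5^n-n-1$. For conformally coupled fields it follows that the kinematic flow equations are minimal. In that case the rank is at most the volume of the cosmological polytope, with equality precisely for trees.

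## 1. Introduction

There is more than one way to measure how hard it is to compute the cosmological wavefunction of a graph $G$ with $m$ edges. In flat space the wavefunction is the canonical function of the cosmological polytope $\mathcal C_G$ of Arkani-Hamed, Benincasa and Postnikov [ABP]. Each triangulation therefore writes it as a sum of simple fractions. Juhnke, Solus and Venturello [JSV] found unimodular triangulations. Benjes, Ferry and Schröter [BFS] showed that they have $2^m\,\mathrm T_G(2,1)$ maximal cells, where $\mathrm T_G$ is the Tutte polynomial, and they name the complexity of wavefunctions as the original reason for studying this volume. In an expanding universe the wavefunction is no longer rational. One computes it from a first order system of differential equations, whose unknowns are called *master integrals*. The natural measure of complexity is then the least possible number of master integrals, the *holonomic rank*.

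Many such systems have been constructed. For conformally coupled fields they are the *kinematic flow* equations, found for trees in [ABH+] and for loop integrands in [BGL]. Their unknowns are labelled by acyclic decorations of $G$ [Gl, BGJ+], which are also certain faces of $\mathcal C_G$ [GV]. The residue methods of [DP, MPR] lead to the same count, so it is the expected rank in that case. Fevola, Pimentel, Sattelberger and Westerdijk [FPSW] studied the annihilating ideal, and obtained an ideal of rank four for a single edge. Grimm, Hoefnagels and van Vliet [GHV] minimize a different quantity, in which functions related by a change of arguments are identified. For massive fields, Chen and Feng [CF] derived systems by integration by parts in time; at tree level these give five states per massive edge, see also [CTWZ]. Other systems appear in [GMX] and [BJLS]. The latter also treats loop integrands and uses nine functions for a single edge. Each construction gives an upper bound for the rank. We know of no lower bound for general massive graphs, and of no prediction for the rank once such a graph has cycles.

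In this paper we determine the rank for all graphs and all masses at once. We assume that the couplings are non-resonant. This covers power-law cosmologies with generic exponent, de Sitter space in dimensional regularization, and all trees with generic masses in four-dimensional de Sitter space. For resonant parameters, such as conformally coupled fields in exact de Sitter space, we prove only the upper bound. As in the works above, loop momenta are not integrated.

In Section 2 we define the *reachable decorations* of a graph and attach a system of differential equations to them. The method, integration by parts in time, is that of [CF, BGJ+]. The additional observation is that massive edges between two nodes can only be contracted in odd numbers.

In Section 3 we prove that this system cannot be made smaller. We attach a simple module over a Weyl algebra to each decoration. We then show that each reachable decoration can be isolated from the wavefunction by a differential operator.

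In Section 4 we obtain our main result, Theorem 4.1, and make it explicit for massive fields (Corollary 4.3) and for conformally coupled fields (Corollary 4.4). We evaluate it for several families of graphs and close by comparing the rank with the volume of $\mathcal C_G$ (Corollary 4.8).

## 2. Reachable decorations

This section introduces the wavefunction and the decorations that index its master integrals. It ends with the upper bound for the rank.

Throughout, $G=(V,E)$ is a connected graph with $n\ge2$ nodes and $m$ edges. Parallel edges are allowed, but no edge joins a node to itself. Each edge $e$ carries an index $\nu_e\in\mathbb C$ with $\operatorname{Re}\nu_e\ge0$. Each node $v$ carries an exponent $\alpha_v\in\mathbb C$ with $\operatorname{Re}\alpha_v>-\deg(v)/2$. We write $\alpha(B)=\sum_{v\in B}\alpha_v$ and $\Omega=\mathbb R_{>0}^V$.

**Definition 2.1.** In terms of the modified Bessel functions, let
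$$\kappa_\nu(z)=\sqrt{2z/\pi}\,K_\nu(z),\qquad \iota_\nu(z)=\sqrt{2\pi z}\,I_\nu(z),\qquad g_\nu(z,z')=\kappa_\nu(\max(z,z'))\,\iota_\nu(\min(z,z')).$$
The *wavefunction* of $G$ is the function of $X\in\mathbb R_{>0}^V$ and $Y\in\mathbb R_{>0}^E$ given by
$$\psi_G(X,Y)=\int_\Omega e^{-X\cdot\eta}\,U(\eta)\,d\eta,\qquad U(\eta)=\prod_{v\in V}\eta_v^{\alpha_v-1}\prod_{e=vw\in E}g_{\nu_e}(Y_e\eta_v,Y_e\eta_w).$$
Its *holonomic rank* $\operatorname{rk}\psi_G$ is the dimension of the $\mathbb C(X,Y)$-vector space spanned by all partial derivatives of $\psi_G$, including $\psi_G$ itself.

The standard asymptotics of Bessel functions give $|g_\nu(z,z')|\le C_\delta(zz')^{1/2-\delta}$ for $0<\delta\le\frac12$. Up to a polynomial factor, the same bound holds after applying powers of $z\partial_z+z'\partial_{z'}$. Hence $\psi_G$ and its derivatives are well defined and holomorphic in $\alpha$.

**Remark 2.2.** Up to normalization, this is the time integral of $G$ in Euclidean time, with conformally coupled external legs. The index $\nu_e$ encodes the mass of the field on $e$; see [BJLS, Section 2]. A conformally coupled field has $\nu=\frac12$ and $g_{1/2}(z,z')=e^{-|z-z'|}-e^{-(z+z')}$. If all $\nu_e=\frac12$ and all $\alpha_v=1$, then $\psi_G/\prod_e Y_e$ is a constant multiple of the canonical function of $\mathcal C_G$. In de Sitter space of dimension $d+1$, a vertex with $p$ legs has $\alpha_v=p(d-1)/2-d$.

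Put $\beta_e=\frac12-\nu_e$. We call $e$ *elementary* if $\beta_e\in\mathbb Z$, and a *Bessel edge* otherwise. A nonempty set $B\subseteq V$ that induces a connected subgraph is *resonant* if
$$\alpha(B)+\sum\pm\beta_e\in\mathbb Z$$
for some choice of signs, where the sum has one term for each half-edge at a node of $B$. The parameters are *admissible* if no set is resonant, except that $V$ itself may be resonant when $G$ is a tree.

**Definition 2.3.** Label each elementary edge as *contracted*, *broken*, or *directed* in one of the two ways. Label each Bessel edge as *contracted* or *free*. The components of the graph on $V$ formed by the contracted edges are the *blocks*. The labelling $\sigma$ is a *decoration* if its directed edges join distinct blocks and form no directed cycle on the set of blocks. Its *weight* is
$$d(\sigma)=4^{\#\{\text{free edges between two blocks}\}}\cdot 3^{\#\{\text{free edges inside a block}\}}.$$

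A *move* $\sigma\to\tau$ merges two blocks $B$ and $B'$. It contracts all directed edges between them together with a set $J$ of free edges between them, and keeps all other labels. We require that

1. $\tau$ is a decoration, and
2. $|J|$ is odd if no directed edge joins $B$ and $B'$.

A decoration is *initial* if it has no contracted edge. It is *reachable* if it arises from an initial decoration by a possibly empty sequence of moves. We set
$$N(G)=\sum_{\sigma\text{ reachable}}d(\sigma).$$

**Example 2.4.** A single Bessel edge has $N=4+1=5$. For two parallel Bessel edges, the initial decoration has weight $16$. Contracting either edge gives a decoration of weight $3$, and contracting both is not a move. Thus $N=22$. Two parallel elementary edges have $N=10$.

We now attach a vector-valued function to each decoration. Both $\kappa_\nu$ and $\iota_\nu$ solve $f''=(1+(\nu^2-\frac14)z^{-2})f$, and their Wronskian is $2$. For a solution $f$, put $\mathbf f=(f,\,f'-\beta f/z)^{\mathsf T}$ with $\beta=\frac12-\nu$. Then
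$$\mathbf f'=\left(\begin{pmatrix}0&1\\1&0\end{pmatrix}+\frac\beta z\begin{pmatrix}1&0\\0&-1\end{pmatrix}\right)\mathbf f. \tag{1}$$
Define $\Gamma_\nu(z,z')\in\mathbb C^2\otimes\mathbb C^2$ to be $\boldsymbol\kappa(z)\otimes\boldsymbol\iota(z')$ for $z>z'$ and $\boldsymbol\iota(z)\otimes\boldsymbol\kappa(z')$ for $z<z'$. Its first entry is $g_\nu$. For $z=z'$, let it be the average $S(z)$ of these two expressions, which is a nonzero element of $\operatorname{Sym}^2\mathbb C^2$. Since the Wronskian is $2$, the two one-sided limits on the diagonal are
$$S(z)\pm\varepsilon,\qquad \varepsilon=e_1\otimes e_2-e_2\otimes e_1. \tag{2}$$

Let $\sigma$ be a decoration. The points of $\Omega$ that are constant on its blocks form a set $L_\sigma$, with one coordinate $t_B$ for each block $B$. The subsets $\{t_B=t_{B'}\}$ are the *walls* of $L_\sigma$. On $L_\sigma$ we define
$$\Phi_\sigma=\prod_B t_B^{\alpha(B)-1}\prod_{e:\,v\to w}\mathbf 1_{\eta_v>\eta_w}\,e^{-Y_e(\eta_v-\eta_w)}\prod_{e=vw\text{ broken}}e^{-Y_e(\eta_v+\eta_w)}\bigotimes_{e=vw\text{ free}}\Gamma_{\nu_e}(Y_e\eta_v,Y_e\eta_w).$$
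Since the directed edges form no cycle, $\Phi_\sigma$ is nonzero on an open subset of $L_\sigma$. It takes values in a space $W_\sigma=\bigotimes_BW_{\sigma,B}$ of dimension $d(\sigma)$. Here $W_{\sigma,B}$ has a tensor factor $\mathbb C^2$ for each free edge with one end in $B$, and a factor $\operatorname{Sym}^2\mathbb C^2$ for each free edge with both ends in $B$. By (1), away from the walls we have
$$\frac{\partial\Phi_\sigma}{\partial t_B}=\Bigl(P_B+\frac{Q_B}{t_B}\Bigr)\Phi_\sigma. \tag{3}$$
The matrices $P_B$ and $Q_B$ act on the factor $W_{\sigma,B}$ and do not depend on $t$. The eigenvalues of $Q_B$ have the form $\alpha(B)-1+\sum\pm\beta_e$, summed over the free half-edges at $B$. None of them is an integer unless $B$ is resonant.

Let $R_\sigma=\mathbb C[t^{\pm1}]\otimes W_\sigma^*$ be the space of row vectors of Laurent polynomials in the $t_B$. It is a module over the Weyl algebra $A_\sigma=\mathbb C\langle t_B,\partial_B\rangle$ by
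$$\partial_Br=\frac{\partial r}{\partial t_B}+r\Bigl(P_B+\frac{Q_B}{t_B}\Bigr).$$
For $r\in R_\sigma$, we write $[r]_\sigma$ for the measure $r\,\Phi_\sigma\prod_Bdt_B$ on $L_\sigma$, regarded as a distribution on $\Omega$.

**Lemma 2.5.** *We have $U=\sum_{\sigma\text{ initial}}[r_\sigma]_\sigma$ with every $r_\sigma\ne0$. The coefficients of $r_\sigma$ are Laurent polynomials in $Y$ and do not depend on $\alpha$.*

*Proof.* For $\nu=\ell+\frac12$ there is a nonzero polynomial $p$ with $\kappa_\nu(z)=e^{-z}p(1/z)$ and $\iota_\nu(z)=e^zp(-1/z)-(-1)^\ell\kappa_\nu(z)$; see [DLMF, §10.49]. So the propagator of an elementary edge is a sum of two directed terms and one broken term. Each has a nonzero Laurent polynomial as its coefficient. Multiply out, and note that terms with a directed cycle vanish. For each Bessel edge take the first entry of $\Gamma_\nu$. ∎

The next lemma explains the rule for moves. Let $D_B=\sum_{v\in B}\partial/\partial\eta_v$.

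**Lemma 2.6.** *For $r\in R_\sigma$ and a block $B$ of $\sigma$,*
$$D_B[r]_\sigma=[\partial_Br]_\sigma+\sum_\tau\bigl[\,t^{-1}\,(r|_{L_\tau})\,C_{\sigma\tau}\bigr]_\tau. \tag{4}$$
*The sum runs over the moves $\sigma\to\tau$ that merge $B$ with another block, and $t$ is the coordinate of the merged block. Each $C_{\sigma\tau}\colon W_\tau\to W_\sigma$ is an injective linear map that is independent of $\alpha$ and $Y$.*

*Proof.* The vector field $D_B$ is tangent to $L_\sigma$, where it equals $\partial/\partial t_B$. The function $r\Phi_\sigma$ is piecewise smooth. Its derivative is therefore given by (3), plus its jumps across the walls $t_B=t_{B'}$.

Consider a point that lies on exactly one such wall. Only the factors of edges between $B$ and $B'$ can be discontinuous there. The indicator functions of the other directed edges restrict to the corresponding ones for $\tau$. Their product vanishes identically on the wall if condition 1 fails. The powers of $t_B$ and $t_{B'}$ restrict to $t^{-1}t^{\alpha(B\cup B')-1}$.

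Let $F$ be the set of free edges between $B$ and $B'$. If no directed edge joins the two blocks, then by (2) the jump of the factors from $F$ is
$$\bigotimes_{e\in F}(S_e+\varepsilon)-\bigotimes_{e\in F}(S_e-\varepsilon)=2\sum_{J\subseteq F,\ |J|\text{ odd}}\ \bigotimes_{e\in J}\varepsilon\otimes\bigotimes_{e\in F\setminus J}S_e .$$
If some directed edge joins them, then $\Phi_\sigma$ vanishes on one side of the wall, and the exponentials of these directed edges equal $1$ on it. The jump is then $\pm\bigotimes_{e\in F}(S_e\pm\varepsilon)$, in which every $J\subseteq F$ occurs with coefficient $\pm1$.

In both cases the terms correspond to the moves. Up to a nonzero constant, $C_{\sigma\tau}$ is the map that inserts $\varepsilon$ for each edge of $J$. ∎

**Proposition 2.7.** *For all parameters, admissible or not, $\operatorname{rk}\psi_G\le N(G)$.*

*Proof.* First let all $\operatorname{Re}\alpha_v$ be large. Then the integrals
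$$\mathcal I_\sigma=\int_{L_\sigma}e^{-X\cdot\eta}\,\Phi_\sigma\,dt\ \in W_\sigma$$
converge. Moreover, (4) holds on all of $\mathbb R^V$ for $r=t_Bw$ with $w\in W_\sigma^*$, because there are no boundary terms. Taking Laplace transforms gives, for $v\in B$,
$$\Bigl(\sum_{v'\in B}X_{v'}-P_B\Bigr)\frac{\partial\mathcal I_\sigma}{\partial X_v}=-(1+Q_B)\,\mathcal I_\sigma-\sum_\tau C_{\sigma\tau}\,\mathcal I_\tau. \tag{5}$$
The matrix on the left is invertible over $\mathbb C(X,Y)$. By (1), $Y_e\,\partial\Phi_\sigma/\partial Y_e$ is $\Phi_\sigma$ multiplied by a matrix that is affine in $t$. So the $Y$-derivatives of $\mathcal I_\sigma$ are combinations of $\mathcal I_\sigma$ and its $X$-derivatives. Hence the $N(G)$ entries of the $\mathcal I_\sigma$ with $\sigma$ reachable span a space that is closed under differentiation. The coefficients in these equations are polynomial in $\alpha$.

Now let $\alpha$ be arbitrary, and let $\psi^{(s)}$ be the wavefunction with exponents $\alpha_v+s$. Choose an integer $k$ such that every $r_\sigma\prod_vt_v^k$ in Lemma 2.5 is a polynomial in $t$. For large $s$, the function $\psi^{(s)}$ is then a combination of $X$-derivatives of the $\mathcal I_\sigma$, taken with exponents $\alpha_v+s-k$.

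Thus any $N(G)+1$ derivatives of $\psi^{(s)}$ satisfy a nontrivial linear relation with coefficients in $\mathbb C[X,Y,s]$. By holomorphy the relation holds for all $s\ge0$. Divide it by the largest possible power of $s$ and set $s=0$. ∎

## 3. A separation into simple modules

Our goal in this section is the matching lower bound. We fix admissible parameters. We also fix positive numbers $Y_e$ that are linearly independent over $\mathbb Q$, so that $\psi_G$ becomes a function of $X$ alone.

We use the following facts from differential Galois theory over $\mathbb C(t)$.

- For $\nu\notin\frac12+\mathbb Z$, the Galois group of the Bessel equation, and hence of (1), is $\mathrm{SL}_2$ [Ko].
- A differential module is irreducible exactly when its Galois group acts irreducibly on its solutions [PS, Chapter 2].
- The exponential factors of the formal solutions at infinity are invariants of the module. The torus that rescales these factors, subject only to their multiplicative relations, lies in the Galois group [PS, Chapters 3 and 8].

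**Lemma 3.1.** *Let $\sigma$ and $\sigma'$ be decorations with the same blocks, none of which is resonant.*

1. *The $A_\sigma$-module $R_\sigma$ is simple.*
2. *If $\sigma\ne\sigma'$, then $R_\sigma$ and $R_{\sigma'}$ are not isomorphic.*
3. *A basis of $W_\sigma^*$ is linearly independent in $R_\sigma$ over the polynomial ring in the $\partial_B$.*

*Proof.* The module $R_\sigma$ is the tensor product of the one-variable modules $R_{\sigma,B}=\mathbb C[t_B^{\pm1}]\otimes W_{\sigma,B}^*$. We fix a block and drop the index $B$ from $t$, $\partial$, $P$, $Q$ and $W$.

We first show that $\mathbb C(t)\otimes R_{\sigma,B}$ is irreducible. Consider the direct sum of the systems (1) with $z=Y_et$, over all free edges $e$ that meet $B$. Its Galois group $\mathcal G$ lies in $\prod_e\mathrm{SL}_2$ and maps onto each factor. The exponential factors are $e^{\pm Y_et}$, and the $Y_e$ are independent over $\mathbb Q$. So $\mathcal G$ contains a maximal torus of the product, and its Lie algebra is a sum of the Cartan subalgebra and root spaces. Surjectivity onto each factor forces all root spaces to occur. Hence $\mathcal G=\prod_e\mathrm{SL}_2$. Up to duality and a twist of rank one, our module corresponds to an outer tensor product of standard representations and symmetric squares. It is therefore irreducible.

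Now let $M'\neq0$ be a submodule of $R_{\sigma,B}$. By irreducibility, the ideal of all $f\in\mathbb C[t]$ with $fW^*\subseteq M'$ is nonzero. It is closed under $f\mapsto tf'$, because
$$t\,\partial(fw)=tf'w+fw(tP+Q).$$
So it is generated by a power of $t$. For every integer $k$ we have
$$\partial(t^kw)=t^kwP+t^{k-1}w(k+Q), \tag{6}$$
and $k+Q$ is invertible. Thus $t^kW^*\subseteq M'$ implies $t^{k-1}W^*\subseteq M'$. We conclude that $M'=R_{\sigma,B}$.

A simple module over a complex Weyl algebra has only scalar endomorphisms. By the Jacobson density theorem, the tensor product $R_\sigma$ is simple as well. This proves 1.

As a module over the Weyl algebra of one block $B$, the module $R_\sigma$ is a direct sum of copies of $R_{\sigma,B}$. It therefore determines the exponential factors of (3), that is, the eigenvalues of $P_B$. These eigenvalues are the sums $\sum_ec_eY_e$ over the edges meeting $B$, where the $c_e$ range independently over the following sets.

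| ends of $e$ in $B$ | contracted | broken | directed out of $B$ | directed into $B$ | free |
|---|---|---|---|---|---|
| one | | $\{-1\}$ | $\{-1\}$ | $\{1\}$ | $\{-1,1\}$ |
| two | $\{0\}$ | $\{-2\}$ | | | $\{-2,0,2\}$ |

By the independence of the $Y_e$, the eigenvalues determine these sets. The sets at the two ends of $e$ determine its label. This proves 2.

Finally, suppose that $\sum_\gamma\partial^\gamma w_\gamma=0$, where $\gamma$ runs over multi-indices and the $w_\gamma\in W_\sigma^*$ are not all zero. Choose $\gamma$ of largest total degree with $w_\gamma\neq0$. By (6), the coefficient of $t^{-\gamma}$ in the sum is
$$w_\gamma\prod_BQ_B(Q_B-1)\cdots(Q_B-\gamma_B+1).$$
This is nonzero, which is a contradiction and proves 3. ∎

Let $A$ be the Weyl algebra in the variables $\eta_v$, and let $M=A\cdot U$ be the module of distributions on $\Omega$ generated by $U$. We call a decoration $\sigma$ *isolated* if $[r]_\sigma\in M$ for some $r\ne0$.

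We regard $A_\sigma$ as a subalgebra of $A$ by sending $\partial_B$ to $D_B$, and $t_B$ to $\eta_v$ for one chosen $v\in B$. Let $\Delta$ be the product of the differences $t_B-t_{B'}$ over all unordered pairs of blocks. Repeated use of Lemma 2.6 gives, for $a\in A_\sigma$,
$$a\,[r]_\sigma=[ar]_\sigma+\text{wall terms}. \tag{7}$$
The wall terms form a finite sum of derivatives of measures on the walls of $L_\sigma$. A power of $\Delta$ annihilates them.

**Lemma 3.2.** *Let $\Sigma$ be a set of decorations with the same blocks, none of which is resonant. Suppose that $\sum_{\sigma\in\Sigma}[r_\sigma]_\sigma\in M$ with all $r_\sigma\neq0$. Then for each $\sigma\in\Sigma$ and $r\in R_\sigma$, the module $M$ contains an element of the form $[r]_\sigma+\text{wall terms}$. It also contains $[\Delta^kr]_\sigma$ for some $k$. In particular, $\sigma$ is isolated.*

*Proof.* The modules $R_\sigma$ are simple and pairwise non-isomorphic. Hence $(r_\sigma)_{\sigma\in\Sigma}$ generates their direct sum. Choose $a$ that sends $r_\sigma$ to $r$ and all other components to zero, and apply (7). For the second claim, multiply by a power of $\Delta$. ∎

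Together with Lemma 2.5, this shows that all initial decorations are isolated. The key step is that this property survives a move.

**Lemma 3.3.** *If $\sigma$ is isolated and $\sigma\to\tau$ is a move, then $\tau$ is isolated.*

*Proof.* Let the move merge $B$ and $B'$. Since $\sigma$ has at least two blocks, none of them is resonant. Put
$$h=t_B-t_{B'},\qquad \Theta=t_B\,\Delta/h,\qquad R^+=\mathbb C[t]\otimes W_\sigma^*,\qquad Z=\{r\in R_\sigma:[r]_\sigma\in M\}.$$
The set $Z$ is a $\mathbb C[t]$-module. Lemma 3.2, applied to a basis of $W_\sigma^*$, gives $h^j\Theta^lR^+\subseteq Z$ for some $j,l\ge1$. As $t_B$ divides $\Theta$, we also have
$$\partial_B(\Theta^{l+1}R^+)\subseteq\Theta^lR^+\qquad\text{for all }l\geq0. \tag{8}$$

We now remove the factor $h^j$. Suppose that $h^j\Theta^lR^+\subseteq Z$ with $j,l\ge1$, and let $r\in R^+$. The element $x=h^j\Theta^{l+1}r$ lies in $Z$ and vanishes on every wall. By Lemma 2.6,
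$$\partial_Bx=j\,h^{j-1}\Theta^{l+1}r+h^j\,\partial_B(\Theta^{l+1}r)$$
lies in $Z$. The last summand lies in $Z$ by (8). Hence $h^{j-1}\Theta^{l+1}R^+\subseteq Z$. After $j$ such steps we obtain $\Theta^lR^+\subseteq Z$ for some $l\ge1$.

Since $C_{\sigma\tau}$ is injective, we may choose $w\in W_\sigma^*$ with $wC_{\sigma\tau}\ne0$. Let $x=\Theta^{l+1}w$. Both $x$ and $\partial_Bx$ lie in $Z$, and $x$ vanishes on all walls other than $h=0$. So Lemma 2.6 gives
$$\sum_{\tau'}\bigl[\,t^{-1}(\Theta^{l+1}|_{h=0})\,wC_{\sigma\tau'}\bigr]_{\tau'}\in M,$$
where $\tau'$ runs over the moves that merge $B$ and $B'$. The term for $\tau$ is nonzero.

If $G$ is a tree, then one edge joins $B$ and $B'$, and this term is the only one. Otherwise no set is resonant, and Lemma 3.2 applies to the nonzero terms. In both cases $\tau$ is isolated. ∎

Thus every reachable decoration is isolated. It remains to count.

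**Proposition 3.4.** *The $X$-derivatives of $\psi_G$ span a space of dimension at least $N(G)$ over $\mathbb C(X)$.*

*Proof.* For each reachable $\sigma$, fix a basis $(w_{\sigma,i})$ of $W_\sigma^*$. By Lemma 3.2 there are operators $a_{\sigma,i}\in A$ such that, on $\Omega$,
$$a_{\sigma,i}U=[w_{\sigma,i}]_\sigma+\text{wall terms}.$$
There is one possible exception. If $G$ is a tree and $V$ is resonant, Lemma 3.2 does not apply to the decoration $\sigma_*$ that contracts every edge. This decoration has weight one. For it we take any operator with $a_{\sigma_*,1}U=[r]_{\sigma_*}\neq0$ on $\Omega$.

Extend $U$ by zero to a tempered distribution on $\mathbb R^V$. The Laplace transforms $F_{\sigma,i}$ of the distributions $a_{\sigma,i}U$ are $N(G)$ nonzero functions in the span of the $X$-derivatives of $\psi_G$. Suppose that $\sum p_{\sigma,i}(X)F_{\sigma,i}=0$ with polynomials $p_{\sigma,i}$ that are not all zero. The Laplace transform is injective, so
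$$\sum_{\sigma,i}p_{\sigma,i}(\partial_\eta)\,a_{\sigma,i}U=0. \tag{9}$$

Among the decorations that occur with a nonzero polynomial, choose $\sigma_0$ with the largest number of blocks. It is not the exceptional decoration, since the relation would otherwise have a single term. Let $\Omega'$ be obtained from $\Omega$ by deleting all hyperplanes $\eta_v=\eta_w$ with $v$ and $w$ in different blocks of $\sigma_0$.

Any other partition with at most as many blocks has a block that meets two blocks of $\sigma_0$. So on $\Omega'$ only the set $\Sigma$ of decorations with the same blocks as $\sigma_0$ contributes to (9), and their wall terms disappear. Choose one node in each block. Use as coordinates its time $t_B$ and the differences $\eta_v-t_B$ for the other nodes $v\in B$. Then we can write
$$p_{\sigma,i}(\partial_\eta)=\sum_\gamma\partial_\perp^\gamma\,p_{\sigma,i,\gamma}(D),$$
where $\partial_\perp$ denotes the derivatives with respect to the differences and $D=(D_B)_B$.

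Distinct normal derivatives of measures on $L_{\sigma_0}$ are linearly independent. Hence for each $\gamma$ the elements $r_\sigma=\sum_ip_{\sigma,i,\gamma}(\partial)\,w_{\sigma,i}\in R_\sigma$ satisfy
$$\sum_{\sigma\in\Sigma}r_\sigma\Phi_\sigma=0\qquad\text{on }L_{\sigma_0}\cap\Omega'.$$
By (3), the map $(r_\sigma)\mapsto\sum r_\sigma\Phi_\sigma$ is a homomorphism of $A_{\sigma_0}$-modules. By parts 1 and 2 of Lemma 3.1, its kernel is the direct sum of some of the $R_\sigma$. No $\Phi_\sigma$ vanishes identically, so the kernel is zero and all $r_\sigma=0$. Part 3 of Lemma 3.1 now gives $p_{\sigma,i,\gamma}=0$ for all $\sigma\in\Sigma$, $i$ and $\gamma$. This contradicts the choice of $\sigma_0$. ∎

## 4. Holonomic ranks of cosmological wavefunctions

We now put the two bounds together and turn the result into formulas that involve only subgraphs of $G$.

**Theorem 4.1.** *For every connected graph $G$ and all admissible parameters,*
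$$\operatorname{rk}\psi_G=\sum_{\sigma\text{ reachable}}d(\sigma).$$
*The derivatives with respect to $X$ already span a space of this dimension.*

*Proof.* The upper bound is Proposition 2.7. Suppose that every $N(G)$ of the $X$-derivatives of $\psi_G$ satisfy a nontrivial relation with coefficients in $\mathbb C[X,Y]$. Choose one relation for each of the countably many selections of derivatives. All these relations stay nontrivial when $Y$ is specialized outside a set of measure zero. In particular, this holds for some positive $Y$ with rationally independent entries, which contradicts Proposition 3.4. ∎

Suppose that $\psi_G$ is a rational combination of the unknowns of a first order linear system with rational coefficients. Then so are all its derivatives. Hence every such system has at least $N(G)$ unknowns, and the system (5) has the least possible size.

We first specialize to massive fields, where all edges are Bessel edges.

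**Definition 4.2.** A single node is an *odd graph*. A larger graph is *odd* if its nodes can be split into two parts that induce odd graphs and are joined by an odd number of edges.

By induction, an odd graph is connected and its cycle rank is even. Trees are odd and cycles are not. Every $\Theta$-graph is odd: one part is a branch node, and the other is the remaining tree.

**Corollary 4.3.** *If all edges are Bessel edges and the parameters are admissible, then*
$$\operatorname{rk}\psi_G=\sum_H3^{\,i(H)}\,4^{\,m-|H|-i(H)}.$$
*Here $H$ runs over the edge sets for which every component of $(V,H)$ is odd, and $i(H)$ counts the edges outside $H$ whose ends lie in one component. In particular $4^m<\operatorname{rk}\psi_G\le5^m$, with equality on the right if and only if $G$ is a tree.*

*Proof.* A decoration is determined by its set $H$ of contracted edges. A move joins two components by an odd number of edges, and later moves add no edge inside a component. So $H$ is reachable exactly when its components are odd.

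The term for $H=\emptyset$ is $4^m$, and there are further terms. The whole sum is at most $\sum_{H\subseteq E}4^{m-|H|}=5^m$. Equality holds for trees. It fails if $G$ has a cycle, since the edge set of that cycle is omitted. ∎

In four-dimensional de Sitter space the $\alpha_v$ are integers. Suppose that $G$ is a tree and that $1$ and the $\nu_e$ are rationally independent. Then no proper subset of $V$ is resonant, because some edge leaves it. So the rank is exactly $5^m$ in this physical case.

Next we turn to conformally coupled fields. Let $c(A)$ denote the cycle rank of an edge set $A$.

**Corollary 4.4.** *If all edges are elementary and the parameters are admissible, then $\operatorname{rk}\psi_G$ is the number of all decorations of $G$. It equals*
$$\operatorname{rk}\psi_G=\sum_{A\subseteq E}(-1)^{c(A)}\,2^{m-|A|}\,\mathrm T_{G|_A}(2,0).$$
*In particular, the kinematic flow equations of [ABH+, BGL, BGJ+] are minimal.*

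*Proof.* All weights are one. The decorations whose set of unbroken edges is $H$ correspond to the faces of the arrangement of hyperplanes $\eta_v=\eta_w$ with $vw\in H$. The initial decorations are the chambers, and a move passes from a face to one of its facets. So every decoration is reachable. These decorations index the kinematic flow basis [Gl, BGJ+].

For a given set $F\subseteq H$ of contracted edges, the decorations are the acyclic orientations of $(G|_H)/F$. By Stanley's theorem [St], their number is
$$\mathrm T_{(G|_H)/F}(2,0)=\sum_{F\subseteq A\subseteq H}(-1)^{c(A)-c(F)}.$$
Now fix $A$. There are $2^{m-|A|}$ choices of $H$, and $\sum_{F\subseteq A}(-1)^{c(F)}=\mathrm T_{G|_A}(2,0)$. ∎

We evaluate these formulas for three families, always with admissible parameters.

**Example 4.5 (Multitrees).** Let $G$ be a multitree whose parallel classes have sizes $a_1,\dots,a_{n-1}$. The moves in different classes do not interact. A class of $a$ Bessel edges contributes
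$$4^a+\sum_{j\text{ odd}}\binom aj3^{a-j}=\frac{3\cdot4^a-2^a}{2}.$$
A class of $a$ elementary edges contributes $1+3(2^a-1)=3\cdot2^a-2$. The rank is the product of these numbers.

**Example 4.6 (Cycles).** For the $n$-cycle with Bessel edges, every proper subset of $E$ is reachable. Compared with $5^n$, the set $E$ is missing, and the $n$ spanning trees have weight $3$ instead of $4$. So the rank is $5^n-n-1$. With elementary edges, $2(2^n-1)$ of the $4^n$ labellings contain a directed cycle, and the rank is $4^n-2^{n+1}+2$.

**Example 4.7 (The complete graph $K_4$).** With Bessel edges, the reachable sets are the $38$ forests and the six $\Theta$-subgraphs. Sorting them by size gives
$$4096+6\cdot1024+(12\cdot192+3\cdot256)+16\cdot27+6\cdot3=13762.$$
With elementary edges the rank is $1688$, while $\mathcal C_{K_4}$ has normalized volume $2432$.

We end by returning to the polytope. In Corollary 4.4 each forest contributes $2^m$. By [BFS, Corollary 4.14], the forest terms therefore add up to the normalized volume $\operatorname{vol}\mathcal C_G=2^m\,\mathrm T_G(2,1)$. The remaining terms can only lower the total.

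**Corollary 4.8.** *If all edges are elementary, then for all parameters*
$$\operatorname{rk}\psi_G\le\operatorname{vol}\mathcal C_G.$$
*For admissible parameters, equality holds if and only if $G$ is a tree.*

*Proof.* For a multigraph $H$, let $f(H)$ be the number of faces of its arrangement. Let $b(H)=\sum_I2^{|I|}$, summed over the forests $I\subseteq H$. Edges joining a node to itself change neither number. Summing over all $H\subseteq E$ gives
$$N(G)=\sum_Hf(H),\qquad \sum_Hb(H)=2^m\,\mathrm T_G(2,1).$$

Let $e$ be an edge of $H$ with distinct ends. Its hyperplane splits some faces of $H\setminus e$ into three pieces and leaves the other faces unchanged. The middle pieces are distinct faces of $H/e$. Hence
$$f(H)\le f(H\setminus e)+2f(H/e).$$
The function $b$ satisfies this recurrence with equality, so $f\le b$ by induction. Proposition 2.7 now gives the bound.

If $e$ lies on a cycle, then the smallest face of $H\setminus e$ is a face of $H/e$ that is not a middle piece. The inequality is then strict. For a forest, both $f(H)$ and $b(H)$ equal $3^{|H|}$. The statement on equality follows from Theorem 4.1. ∎

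**Remark 4.9.** For admissible parameters, Corollaries 4.3 and 4.8 give
$$\operatorname{rk}\psi_G^{\text{elementary}}\ \le\ \operatorname{vol}\mathcal C_G\ \le\ 4^m\ <\ \operatorname{rk}\psi_G^{\text{Bessel}}\ \le\ 5^m,$$
and each weak inequality is an equality exactly for trees. Some condition on the parameters is necessary in Theorem 4.1, since the flat space wavefunction is rational and has rank one. We leave open the exact rank for general resonant parameters.
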